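\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varphi}
\newcommand{\sect}[1]{\medskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{\bf Pointwise multipliers of\\ Calder\'on--Lozanovski\u{\i} spaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
\noindent{\footnotesize
Kolwicz, Le\'snik and Maligranda proved that $M(E_{\vp_1},E_\vp)=E_{\vp_2}$ when
$\vp_1^{-1}\vp_2^{-1}\approx\vp^{-1}$ and $E$ is a Banach ideal space with the Fatou property and a
weak unit. We give a short proof of this theorem in full generality. The harder inclusion is obtained
by normalizing in $E$ instead of $E_{\vp_2}$. This removes the simple functions, the continuity lemma
for the modular, the three classes of Young functions and the approximation of one class by another.
Their necessary condition for this inclusion is derived from one pointwise estimate, without Lorentz
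or Marcinkiewicz spaces. Finally, a short lattice argument identifies $M(E_{\vp_1},E_\vp)$ for all
$\vp,\vp_1$, with no symmetry assumption on $E$.}
\end{abstract}

\sect{1. Introduction and preliminaries}

Products and multipliers of Orlicz spaces were studied by Ando \cite{An60}, O'Neil \cite{ON65},
Zabre\u{\i}ko--Ruticki\u{\i} \cite{ZR67}, Maligranda--Persson \cite{MP89} and Maligranda--Nakai
\cite{MN}. Kolwicz, Le\'snik and Maligranda \cite{KLM} carried the theory over to
Calder\'on--Lozanovski\u{\i} spaces. Our aim is to simplify the proof of their main theorem and of its
converse. Statements of \cite{KLM} are quoted by their numbers in the arXiv version, and none of them is
used in our proofs.

Throughout, $(\Omega,\Sigma,\mu)$ is a complete $\sigma$-finite measure space, $L^0$ is the space of
real measurable functions on it, and inequalities between functions hold almost everywhere. A
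\textit{Banach ideal space} is a Banach space $E\subset L^0$ such that $x\in L^0$, $y\in E$ and
$|x|\le|y|$ imply $x\in E$ and $\|x\|_E\le\|y\|_E$. We put $\|h\|_E=\infty$ for measurable
$h:\Omega\to[0,\infty]$ outside $E$. A \textit{weak unit} is a strictly positive $w\in E$; its existence
is what ${\rm supp}\,E=\Omega$ means. The ideal $E_a$ consists of those $x\in E$ for which
$|x|\ge x_n\downarrow0$ implies $\|x_n\|_E\to0$.

The space $E$ has the \textit{Fatou property} if
\begin{equation}\label{fatou}
h_n\in E,\quad 0\le h_n\uparrow h\quad\Longrightarrow\quad\|h_n\|_E\uparrow\|h\|_E
\end{equation}
for $h\in L^0$. If there is a weak unit $w$, then (\ref{fatou}) remains true when $h=\infty$ on a set $B$
of positive measure. Indeed, $\min(h_n,mw\chi_B)\uparrow mw\chi_B$ gives
$\sup_n\|h_n\|_E\ge m\|w\chi_B\|_E$ for every $m$.

A \textit{Young function} is a convex, non-decreasing, left-continuous function
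$\vp:[0,\infty)\to[0,\infty]$ with $\vp(0)=0$, other than the two which equal $0$ or $\infty$ on all of
$(0,\infty)$. Its inverse is $\vp^{-1}(s)=\inf\{u\ge0:\vp(u)>s\}$. Put
\[
I_\vp(x)=\|\vp(|x|)\|_E,\qquad \|x\|_\vp=\inf\{\lambda>0:I_\vp(x/\lambda)\le1\}.
\]
The \textit{Calder\'on--Lozanovski\u{\i} space} $E_\vp$ is the Banach ideal space of all $x\in L^0$ with
$\|x\|_\vp<\infty$. The letters $\vp,\vp_1,\vp_2$ always denote Young functions, and
\[
M=M(E_{\vp_1},E_\vp)=\{x\in L^0:\ xy\in E_\vp\text{ for all }y\in E_{\vp_1}\}.
\]
The operator norm $\|x\|_M=\sup\{\|xy\|_\vp:\|y\|_{\vp_1}<1\}$ is finite on $M$ by the closed graph
theorem. The arrow $\hookrightarrow$ denotes a continuous inclusion, and equality of spaces includes
equivalence of norms.

We write $\alpha\prec\beta$ for \textit{all}, \textit{large} or \textit{small arguments} if
$\alpha(s)\le K\beta(s)$ with a constant $K$ on $(0,\infty)$, on some $[s_0,\infty)$ or on some $(0,s_0]$,
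respectively. The symbol $\approx$ means $\prec$ in both directions. Such a relation
\textit{holds for $E$} if one of the following is true:
\begin{itemize}
\item[(a)] it holds for all arguments;
\item[(b)] it holds for large arguments and $L^\infty\hookrightarrow E$;
\item[(c)] it holds for small arguments and $E\hookrightarrow L^\infty$.
\end{itemize}
The main theorem of \cite{KLM} (Theorems 2 and 5 there, combined in Corollary 4) reads as follows.

\medskip
\textbf{THEOREM A.} {\it Let $E$ be a Banach ideal space with the Fatou property.
\begin{itemize}
\item[$(i)$] If $\vp_1^{-1}\vp_2^{-1}\prec\vp^{-1}$ holds for $E$, then
$E_{\vp_2}\hookrightarrow M(E_{\vp_1},E_\vp)$.
\item[$(ii)$] If $E$ has a weak unit and $\vp^{-1}\prec\vp_1^{-1}\vp_2^{-1}$ holds for $E$, then
$M(E_{\vp_1},E_\vp)\hookrightarrow E_{\vp_2}$.
\end{itemize}
Under the assumptions of both parts, $M(E_{\vp_1},E_\vp)=E_{\vp_2}$.}

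\medskip
Part (i) is O'Neil's form of the H\"older inequality, and the work lies in (ii). The most direct earlier
proof known to us is that of Maligranda and Nakai \cite{MN}, adapted in \cite{KLM} and, for weak Orlicz
spaces, in \cite{KN}. It starts with a simple function $x$ and solves $I_{\vp_2}(x/\lambda)=1$ by a
continuity argument. It then tests $x$ against $\vp_1^{-1}(\vp_2(|x|/\lambda))$ and uses the identity
$\vp(\vp^{-1}(s))=s$. Both steps can fail for Young functions which jump from a finite value to $\infty$.
Young functions are therefore divided into three classes, and those of the third class are approximated
by functions of the second. The approach through pointwise products \cite{Sc10,KLM14} rests on
Lozanovski\u{\i}'s factorization theorem.

We keep a test function of the form $\vp_1^{-1}(h)$, but take for $h$ a truncation of $\vp_2(|x|)$
divided by its norm in $E$, which is greater than $1$. This one division does two things. It gives
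$\|h\|_E=1$ with no equation to solve. It also gives the \textit{strict} inequality $h<\vp_2(|x|)$ where
$h>0$, and strict inequalities pass through the inverse of every Young function, whether it jumps or not.
(Truncation followed by rescaling is itself a classical device in the duality theory of Orlicz spaces;
cf.\ \cite[\S9]{KR61}.)

Section 2 contains two elementary lemmas. Sections 3 and 4 treat the two inclusions, each with the
sufficient condition first and the necessary one second, and Section 5 combines them. \textit{The whole
proof of Theorem A consists of Lemmas 1, 2 and Theorems 1, 3.} Section 6 is a supplement, in which $M$ is
described for arbitrary $\vp$ and $\vp_1$.

\sect{2. Two lemmas on Young functions}

\textbf{Lemma 1.} {\it $(i)$ The function $\vp^{-1}$ is finite, non-decreasing, right-continuous at $0$
and positive on $(0,\infty)$. For $u,s\in[0,\infty)$,
\begin{equation}\label{inv}
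\vp(u)\le s\iff u\le\vp^{-1}(s),\qquad\text{that is,}\qquad \vp(u)>s\iff u>\vp^{-1}(s).
\end{equation}

$(ii)$ We have $\|z\|_\vp\le\max\{1,I_\vp(z)\}$. If $\|z\|_\vp<1$, then $I_\vp(z)\le\|z\|_\vp$.}

\medskip
\textit{Proof.} (i) By convexity, $\vp(0^+)=0$ and $\vp(u)\to\infty$ as $u\to\infty$. So the interval
$\{u:\vp(u)\le s\}$ is bounded, and is non-degenerate for $s>0$. It is closed by left-continuity, hence
equal to $[0,\vp^{-1}(s)]$. These intervals decrease to $[0,\vp^{-1}(0)]$ as $s\downarrow0$.

(ii) Convexity gives $I_\vp(\lambda z)\le\lambda I_\vp(z)$ for $0<\lambda\le1$. For the first claim take
$\lambda=1/\max\{1,I_\vp(z)\}$, when $I_\vp(z)<\infty$. For the second, note that
$I_\vp(z)\le\lambda I_\vp(z/\lambda)\le\lambda$ whenever $\|z\|_\vp<\lambda<1$. \qed

\medskip
The next lemma lets us treat the cases (a), (b) and (c) together.

\medskip
\textbf{Lemma 2.} {\it Let $\alpha,\beta$ be the functions $\vp^{-1}$ and $\vp_1^{-1}\vp_2^{-1}$, in either
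order, and let $\alpha\prec\beta$ hold for $E$. Then there are $K>0$ and $\varepsilon\ge0$ such that
$\|\varepsilon\chi_\Omega\|_E\le1/2$ and
\[
\alpha(h)\le K\beta(h)\ \text{ on }\{h\ge\varepsilon\}\qquad\text{whenever }h\ge0\text{ and }\|h\|_E\le3 .
\]}

\textit{Proof.} On compact subsets of $(0,\infty)$ both functions are bounded and bounded away from zero.
Hence the threshold $s_0$ can be moved anywhere in $(0,\infty)$ by changing $K$. In case (b) take
$\varepsilon=s_0=1/(2\|\chi_\Omega\|_E)$. In cases (a) and (c) the inequality extends to $s=0$ by
right-continuity, and we take $\varepsilon=0$. In case (c) we also take $s_0=3N$, where $N$ is the norm of
the inclusion $E\hookrightarrow L^\infty$, so that $h\le s_0$. \qed

\sect{3. On the inclusion $E_{\vp_2}\hookrightarrow M(E_{\vp_1},E_\vp)$}

The argument for Theorem A(i) is O'Neil's \cite{ON65}. It does not need the Fatou property.

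\medskip
\textbf{THEOREM 1.} {\it Let $E$ be a Banach ideal space. If $\vp_1^{-1}\vp_2^{-1}\prec\vp^{-1}$ holds for
$E$, then $E_{\vp_2}\hookrightarrow M$.}

\medskip
\textit{Proof.} Take $K,\varepsilon$ from Lemma 2. Let $I_{\vp_2}(x)\le1$ and $I_{\vp_1}(y)\le1$, and put
$h=\max\{\vp_2(|x|),\vp_1(|y|),\varepsilon\}$. Then $\|h\|_E\le3$ and, by (\ref{inv}),
\[
|xy|\le\vp_2^{-1}(h)\,\vp_1^{-1}(h)\le K\vp^{-1}(h).
\]
Thus $\vp(|xy|/K)\le h$, and Lemma 1(ii) gives $\|xy\|_\vp\le3K$. \qed

\medskip
Necessary conditions will be obtained on the set
\[
S_E=\{1/\|\chi_A\|_E:\ 0\ne\chi_A\in E\}.
\]
If $s=1/\|\chi_A\|_E$, then $I_\vp(\chi_A/\lambda)\le1$ means $\vp(1/\lambda)\le s$. So (\ref{inv}) yields
the familiar formula
\begin{equation}\label{char}
\|\chi_A\|_\vp=1/\vp^{-1}(s).
\end{equation}

\textbf{THEOREM 2.} {\it Let $E$ be a Banach ideal space. If $E_{\vp_2}\hookrightarrow M$ with constant
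$C$, then $\vp_1^{-1}\vp_2^{-1}\le C\vp^{-1}$ on $S_E$.}

\medskip
\textit{Proof.} Insert (\ref{char}) into $\|\chi_A\|_\vp\le C\|\chi_A\|_{\vp_2}\|\chi_A\|_{\vp_1}$. \qed

\medskip
Together with the following standard fact, this gives \cite[Theorem 3]{KLM}.

\medskip
\textbf{Lemma 3.} {\it Let $\mu$ be non-atomic. If $E_a\ne\{0\}$, then $S_E$ contains all large numbers. If
$E_a$ contains a weak unit, $E$ has the Fatou property and $L^\infty\not\hookrightarrow E$, then
$S_E=(0,\infty)$.}

\medskip
\textit{Proof.} Let $\chi_B\in E_a$ and $0<\mu(B)<\infty$. Choose increasing sets $A_\tau\subset B$ with
$\mu(A_\tau)=\tau$ for $0\le\tau\le\mu(B)$. Since $\chi_B\in E_a$, the function
$\tau\mapsto\|\chi_{A_\tau}\|_E$ is continuous. Hence $S_E\supset[1/\|\chi_B\|_E,\infty)$. If
$0\ne z\in E_a$, this applies for large $n$ to $B_n=\{|z|>1/n\}\cap\Omega_n$, where the sets
$\Omega_n\uparrow\Omega$ have finite measure. For the second claim let $z$ be a weak unit. Then
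$\|\chi_{B_n}\|_E\uparrow\|\chi_\Omega\|_E=\infty$. \qed

\sect{4. On the inclusion $M(E_{\vp_1},E_\vp)\hookrightarrow E_{\vp_2}$}

We come to Theorem A(ii), which is \cite[Theorem 5]{KLM}.

\medskip
\textbf{THEOREM 3.} {\it Let $E$ be a Banach ideal space with the Fatou property and a weak unit $w$. If
$\vp^{-1}\prec\vp_1^{-1}\vp_2^{-1}$ holds for $E$, then $M\hookrightarrow E_{\vp_2}$.}

\medskip
\textit{Proof.} Take $K,\varepsilon$ from Lemma 2 and put $\delta=1-\|\varepsilon\chi_\Omega\|_E\ge1/2$.
Let $0\le x\in M$ and $K\|x\|_M<\delta$. By homogeneity it suffices to show that $I_{\vp_2}(x)\le1$.

Suppose not. By (\ref{fatou}), some truncation $k=\min\{\vp_2(x),nw\}\in E$ has $\|k\|_E>1$. Put
\[
h=k/\|k\|_E,\qquad y=\vp_1^{-1}(h),\qquad A=\{h>\varepsilon\}.
\]
Then $\|h\|_E=1$, so $\|h\chi_A\|_E\ge\delta$. Also $\vp_1(y)\le h$, so $\|y\|_{\vp_1}\le1$ and
$\|Kxy\|_\vp<\delta\le1$.

On $A$ we have $y>0$ and $\vp_2(x)>h$. By (\ref{inv}), Lemma 2 and (\ref{inv}) again, we obtain on $A$, in
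turn,
\[
x>\vp_2^{-1}(h),\qquad Kxy>K\vp_1^{-1}(h)\vp_2^{-1}(h)\ge\vp^{-1}(h),\qquad \vp(Kxy)>h .
\]
Now Lemma 1(ii) gives the contradiction
\[
\delta\le\|h\chi_A\|_E\le I_\vp(Kxy)\le\|Kxy\|_\vp<\delta .
\]
This proves the theorem, and with it Theorem A. \qed

\medskip
\textbf{Remark 1.} The proof gives $\|x\|_{\vp_2}\le(K/\delta)\|x\|_M$, with $\delta=1$ in cases (a), (c)
and $\delta=1/2$ in case (b). In particular, if $\vp^{-1}\le K\vp_1^{-1}\vp_2^{-1}$ everywhere, then the
inclusion has norm at most $K$, as in \cite{MN} and \cite{KLM}.

\medskip
Theorem 6 of \cite{KLM} is a converse of Theorem 3 for symmetric spaces. Under a monotonicity assumption
it answers Problem 4 in \cite[p.~77]{Ma89}. Its proof there uses the symmetry of the space of multipliers
and an estimate of its fundamental function through Lorentz and Marcinkiewicz spaces
\cite[Theorem 1]{KLM}. We replace both by a pointwise inequality. For $s>0$ put
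\[
r(s)=\frac{\vp^{-1}(s)}{\vp_1^{-1}(s)},\qquad r_*(s)=\inf_{\sigma\ge s}r(\sigma).
\]

\textbf{THEOREM 4.} {\it Let $E$ be a Banach ideal space. If $M\hookrightarrow E_{\vp_2}$ with constant
$C$, then $r_*\le2C\vp_2^{-1}$ on $S_E$.}

\medskip
\textit{Proof.} Let $s=1/\|\chi_A\|_E$ and $x=r_*(s)\chi_A$. Given $y$ with $I_{\vp_1}(y)\le1$, put
$h=\max\{\vp_1(|y|),s\chi_A\}$. On $A$ we have $h\ge s$, and so
\[
|xy|\le r(h)\,\vp_1^{-1}(h)=\vp^{-1}(h).
\]
Hence $I_\vp(xy)\le\|h\|_E\le2$, which shows that $x\in M$ and $\|x\|_M\le2$. By (\ref{char}),
$r_*(s)/\vp_2^{-1}(s)=\|x\|_{\vp_2}\le2C$. \qed

\medskip
A Banach ideal space $E$ on $I=[0,1]$ or $I=[0,\infty)$ is \textit{symmetric} if $\|x\|_E$ depends only on
the distribution of $|x|$. Its \textit{fundamental function} is $f_E(t)=\|\chi_{[0,t]}\|_E$. The following
statement contains both parts of \cite[Theorem 6]{KLM}.

\medskip
\textbf{Corollary 1.} {\it Let $E$ be symmetric, $E_a\ne\{0\}$ and $M\hookrightarrow E_{\vp_2}$. Suppose
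that for some $a,b>0$ the function
\begin{equation}\label{mon}
t\longmapsto\frac{\vp_1^{-1}(1/f_E(t))}{\vp^{-1}(1/f_E(t))\,t^a}
\end{equation}
is non-decreasing on $(0,b)$. Then $\vp^{-1}\prec\vp_1^{-1}\vp_2^{-1}$ for large arguments. If
$I=[0,\infty)$ and $b=\infty$, this relation holds for all arguments.}

\medskip
\textit{Proof.} Lemma 3 gives $f_E(0^+)=0$. Being non-decreasing and subadditive, $f_E$ is then continuous.
So $1/f_E$ maps $(0,b)$ onto a half-line $J\subset S_E$. By assumption $t^a\,r(1/f_E(t))$ is
non-increasing, and hence so is $r(1/f_E(t))$. Thus $r$ is non-decreasing on $J$, and Theorem 4 gives
$r=r_*\le2C\vp_2^{-1}$ on $J$.

Let $b=\infty$. If $f_E$ were bounded, the non-increasing function $t^a\,r(1/f_E(t))$ would tend to
$\infty$ as $t\to\infty$. Hence $f_E$ is unbounded and $J=(0,\infty)$. \qed

\medskip
\textbf{Remark 2.} Theorem 4 and Lemma 3 also give \cite[Theorem 7]{KLM}. There $\vp,\vp_1$ are finite and,
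for some $L\ge1$,
\[
\frac{\vp_1(u_0)}{\vp(u_0v)}\le L\,\frac{\vp_1(u)}{\vp(uv)}\qquad(0<u_0\le u,\ v>0).
\]
For $0<s\le\sigma$ take $u_0=\vp_1^{-1}(s)$, $u=\vp_1^{-1}(\sigma)$ and $v=r(s)$. The left side equals $1$,
so $\vp(uv/L)\le\vp(uv)/L\le\sigma$. By (\ref{inv}), $r(s)\le Lr(\sigma)$. Thus $r\le Lr_*$.

\sect{5. On the equality $M(E_{\vp_1},E_\vp)=E_{\vp_2}$}

The sufficient conditions for the equality are those of Theorem A. Adding the necessary ones, we recover
\cite[Corollary 5]{KLM}.

\medskip
\textbf{Corollary 2.} {\it Let $E$ be a symmetric space with the Fatou property, and let $a>0$.
\begin{itemize}
\item[$(i)$] If $L^\infty\hookrightarrow E$, $E_a\ne\{0\}$ and {\rm(\ref{mon})} is non-decreasing near $0$,
then $M=E_{\vp_2}$ is equivalent to $\vp^{-1}\approx\vp_1^{-1}\vp_2^{-1}$ for large arguments.
\item[$(ii)$] If $L^\infty\not\hookrightarrow E$, $E_a$ contains a weak unit and {\rm(\ref{mon})} is
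non-decreasing on $(0,\infty)$, then $M=E_{\vp_2}$ is equivalent to $\vp^{-1}\approx\vp_1^{-1}\vp_2^{-1}$
for all arguments.
\end{itemize}}

\textit{Proof.} Sufficiency follows from Theorems 1 and 3. Necessity follows from Theorem 2, Lemma 3 and
Corollary 1. \qed

\sect{6. On the function generating the space $M(E_{\vp_1},E_\vp)$}

A function $\vp_2$ with $\vp_1^{-1}\vp_2^{-1}\approx\vp^{-1}$ need not exist. It was conjectured in
\cite{KLM} that $M$ is nevertheless generated by Ando's conjugate function \cite{An60}
\[
(\vp\ominus\vp_1)(u)=\sup\{\vp(uv)-\vp_1(v):\ v\ge0,\ \vp_1(v)<\infty\},
\]
and Theorem 8 there gives partial results. Descriptions of $M$ by this function, or by a truncation of it,
are due to Djakov and Ramanujan \cite{DR00} for Orlicz sequence spaces, to Le\'snik and Tomaszewski
\cite{LT17,LT21} for Orlicz and Musielak--Orlicz spaces, and to Kiwerski and Tomaszewski \cite{KT24} for
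symmetric $E$. The description below needs no symmetry, and in this generality it seems to be new.

In this section $E$ has the Fatou property and a weak unit $w$ with $\|w\|_E=1$. We use the existence of
essential suprema \cite[Proposition VI-1-1]{Ne75}: every non-empty family of measurable functions
$\Omega\to[0,\infty]$ contains a sequence whose supremum majorizes each member of the family almost
everywhere.

The improvement of a modular bound from $1$ to $1/2$ in the next proof is taken from the proof of
\cite[Theorem 1]{LT17}, which draws on \cite{DR00}. There it drives an induction over a partition of
$\Omega$; here it shows that a set of functions is closed under maxima. The conclusion has the form of the
classical growth conditions for superposition operators (see \cite{AZ90}).

\medskip
\textbf{Lemma 4.} {\it If $0\le x\in M$ and $\|x\|_M\le1/2$, then there is $g\ge0$ with $\|g\|_E\le1/2$
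such that
\[
\vp(xy)\le\vp_1(y)+g\qquad\text{whenever }y\ge0\text{ and }I_{\vp_1}(y)\le1 .
\]}

\textit{Proof.} Let $G$ be the set of all $y\ge0$ with $I_{\vp_1}(y)\le1$ and $\vp_1(y)\le\vp(xy)$. It
contains $0$. For $y\in G$, Lemma 1(ii) gives
\[
I_{\vp_1}(y)\le I_\vp(xy)\le\|xy\|_\vp\le1/2 .
\]
Hence $y,z\in G$ implies $I_{\vp_1}(\max(y,z))\le1$, and so $\max(y,z)\in G$. The essential supremum $g$ of
$\{\vp(xy):y\in G\}$ is therefore the limit of an increasing sequence from this family. By (\ref{fatou}),
$\|g\|_E\le1/2$.

Now let $y\ge0$, $I_{\vp_1}(y)\le1$ and $A=\{\vp_1(y)\le\vp(xy)\}$. Then $y\chi_A\in G$, so $\vp(xy)\le g$
on $A$. Outside $A$ we have $\vp(xy)<\vp_1(y)$. \qed

\medskip
Let $\omega=\sup_ny_n$ be the essential supremum of the family $\{y\ge0:I_{\vp_1}(y)\le1\}$, where the $y_n$
belong to this family. Then $\omega\ge\vp_1^{-1}(w)>0$, and for almost every $t$ we have $\vp_1(v)<\infty$
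for all $v<\omega(t)$. Define
\[
\theta(t,u)=\sup_{0\le v<\omega(t)}\,[\vp(uv)-\vp_1(v)]
\]
(compare the truncation at atoms in \cite{LT21}). By left-continuity the supremum may be taken over
rational $v$, so $\theta(\cdot,|x|)$ is measurable for $x\in L^0$. In the variable $u$ the function
$\theta$ is convex and non-decreasing, and it vanishes at $0$. We define $E_\theta$ and $\|\cdot\|_\theta$
as in Section 1 from the modular $I_\theta(x)=\|\theta(\cdot,|x|)\|_E$. The space $E_\theta$ may be $\{0\}$.

\medskip
\textbf{THEOREM 5.} {\it Let $E$ be a Banach ideal space with the Fatou property and a weak unit. Then
$M(E_{\vp_1},E_\vp)=E_\theta$ and $\frac12\|x\|_M\le\|x\|_\theta\le2\|x\|_M$.}

\medskip
\textit{Proof.} Let $I_\theta(x)\le1$ and $\|y\|_{\vp_1}<1$. Then $\lambda|y|\le\omega$ for some
$\lambda>1$, so $|y|<\omega$. Hence $\vp(|xy|)\le\theta(\cdot,|x|)+\vp_1(|y|)$, and $\|xy\|_\vp\le2$.

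Conversely, let $0\le x\in M$ with $\|x\|_M\le1/2$. For rational $v\ge0$ apply Lemma 4 to
$y=v\chi_{\{y_n>v\}}\le y_n$. It gives $\vp(xv)-\vp_1(v)\le g$ on $\{y_n>v\}$ for each $n$, and thus on
$\{\omega>v\}$. Taking the supremum over $v$ we get $\theta(\cdot,x)\le g$, so $\|x\|_\theta\le1$. \qed

\medskip
\textbf{Corollary 3.} {\it If $\mu$ is non-atomic, $E$ has the Fatou property and $E_a$ contains a weak
unit, then $M(E_{\vp_1},E_\vp)=E_{\vp\ominus\vp_1}$.}

\medskip
\textit{Proof.} Let $\vp_1(v)<\infty$. By the proof of Lemma 3, every set of positive measure has a subset
$A$ of positive measure with $\vp_1(v)\|\chi_A\|_E\le1$. Then $\omega\ge v$ on $A$, so $\{\omega<v\}$ is a
null set. Consequently $\omega$ is the constant $\sup\{v:\vp_1(v)<\infty\}$, and $\theta=\vp\ominus\vp_1$ by
left-continuity. \qed

\medskip
Corollary 3 applies to every non-trivial symmetric space $E\ne L^\infty$ on $[0,1]$ with the Fatou
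property. Indeed, the inequality $f_E(0^+)\|x\|_\infty\le\|x\|_E$ forces $f_E(0^+)=0$, so
$\chi_{[0,1]}\in E_a$. This is the form of the conjecture confirmed in \cite{KT24}. For general $E$ the
dependence of $\theta$ on $t$ cannot be removed.

\medskip
\textbf{Example 1} (cf.\ \cite[Example 5]{KLM}). Let $\|x\|_E={\rm ess\,sup}_{0<t<1}|t\,x(t)|$,
$\vp(u)=u^2$ and $\vp_1(u)=u$. Then $\vp\ominus\vp_1=\infty$ on $(0,\infty)$, so
$E_{\vp\ominus\vp_1}=\{0\}$. On the other hand, $\omega(t)=1/t$ and
$\theta(t,u)=\max\{0,u^2/t^2-1/t\}$. Thus $I_\theta(x)\le1$ exactly when $|x(t)|\le\sqrt{2t}$, and $M$
consists of all $x$ with $x(t)/\sqrt t$ essentially bounded.

\end{document}
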